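\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}^{\alpha}}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of the Well-posedness of Nonlocal Fully Nonlinear Parabolic Equations Arising in Time-Inconsistent Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lei and Pun on the local existence and uniqueness of classical solutions $u(t,s,y)$ to fully nonlinear parabolic equations that involve $u$, $u_y$, and $u_{yy}$ at both $(t,s,y)$ and $(s,s,y)$. We use a norm that measures H\"older regularity in space only, so that restriction to the diagonal $t=s$ is bounded without any smoothness in $t$. The linearization at $t=s=0$ is then solved by adding the solutions of two local equations, and a single inequality gives existence and uniqueness for the nonlinear problem. Regularity in the two time variables is read off from the equation afterwards. The proof needs neither a coupled system for $(u,u_t)$ nor conditions on the second derivatives of the nonlinearity. The nonlocal Schauder estimate, on which the earlier proofs are built, becomes a corollary.
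\end{abstract}

\end{frontmatter}

\section{Introduction} \label{sec:intro}
This paper concerns the initial value problem
\begin{equation} \label{eq:main}
\left\{
\begin{array}{rcl}
u_s(t,s,y) & = & F\big(t,s,y,Ju(t,s,y),Ju(s,s,y)\big), \\
u(t,0,y) & = & g(t,y), \qquad (t,s)\in\Delta[0,T],\quad y\in\R^d,
\end{array}
\right.
\end{equation}
where $Ju:=(u,u_y,u_{yy})$ and $\Delta[0,T]:=\{(t,s):0\le s\le t\le T\}$. It is a family of fully nonlinear parabolic partial differential equations (PDEs) in $(s,y)$, indexed by $t$ and coupled, at the highest order, through the diagonal $t=s$. Lei and Pun \cite[Theorem 3.1]{LP} proved that it has a unique classical solution on a small triangle $\Delta[0,\delta]$. Our purpose is to prove their theorem more simply. Numbered references to \cite{LP} are to its arXiv version.

\paragraph{\textbf{Organization of this paper}} Subsections \ref{sec:TIC} and \ref{sec:existing} recall the origin of \eqref{eq:main} and the known proofs, and Subsections \ref{sec:insights} and \ref{sec:contributions} describe our argument and what it saves. Section \ref{sec:linear} fixes the norms, quotes the one classical theorem that we need, and solves a linear model problem. Section \ref{sec:nonlinear} states and proves the main theorem. Section \ref{sec:conclusion} is a brief summary.

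\subsection{Time-Inconsistency and Diagonal Dependence} \label{sec:TIC}
When the cost in a stochastic control problem depends on the date at which it is assessed, as with non-exponential discounting, a plan that is optimal today need not be optimal tomorrow. Following Strotz \cite{Strotz}, one looks instead for an equilibrium among the successive selves of the controller. This leads to the equilibrium Hamilton--Jacobi--Bellman equations of \cite{Yong,WYY,BKM}. There, $u(t,s,y)$ is the cost from the position $(s,y)$ as judged by self $t$, while the control in force is chosen by self $s$ and so depends on $Ju(s,s,y)$. Reversing time gives an equation of the form \eqref{eq:main}. The diagonal Hessian $u_{yy}(s,s,y)$ appears when the volatility is controlled.

\subsection{Limitation of the Existing Proofs} \label{sec:existing}
The well-posedness results of \cite{Yong,WYY} exclude the diagonal Hessian. The proof in \cite{LP}, which admits it, has two levels. At the first, a general nonlocal linear equation is shown to be equivalent to an integro-differential system for $(u,u_t)$. This system is solved by a contraction, and a nonlocal Schauder estimate is deduced. At the second, \eqref{eq:main} is solved by another contraction, in a norm that controls $u$ and $u_t$ in $C^{1+\alpha/2,2+\alpha}$. This calls for H\"older estimates, in $s$ and in $y$, of both the linearization remainder and its $t$-derivative. Those estimates are the longest part of the proof, and they require H\"older and Lipschitz conditions on second derivatives of $F$.

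The same authors have since treated higher-order systems \cite{LPgames}, given another proof by quasilinearization for smoother data \cite{LPquasi}, and allowed dependence on the initial state by means of an a priori estimate and the method of continuity \cite{LPstate}. These works cover equations that we do not consider. As routes to \eqref{eq:main}, however, they all pass through a general nonlocal linear theory, and they all carry $u_t$ and H\"older seminorms in $s$ through the nonlinear fixed-point argument.

\subsection{Insights into the Diagonal Term} \label{sec:insights}
Write $\overline{u}(s,y):=u(s,s,y)$. Our proof rests on three observations.
\begin{enumerate}[label=(\alph*)]
\item A H\"older seminorm of $\overline{u}$ in $s$ compares different values of $t$, and so forces regularity in $t$ into the norm. In contrast, the map $u\mapsto\overline{u}$ is trivially bounded for the norm $\sup_{t,s}|u(t,s,\cdot)|_{C^{2+\alpha}(\R^d)}$. Local parabolic equations satisfy a Schauder estimate in this norm too.
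\item On a small triangle, $t$ is small as well as $s$, so we may freeze the linearized coefficients at $t=s=0$. The linear problem becomes $U_s=AU+B\overline{U}+f$, with differential operators $A$ and $B$ that do not depend on time. Its solution is
\[
U(t,s,y)=v(t,s,y)+h(s,y),\quad\text{where}\quad v_s=Av+f,\quad h_s=(A+B)h+B\overline{v}.
\]
\item Once a solution is known, its diagonal is a given coefficient, the same for every $t$. Differentiability in $t$ is then a question about a local equation with a parameter.
\end{enumerate}

Several ingredients are borrowed. Linearizing at the initial datum and contracting the remainder is the standard method for local equations \cite[Chapter 8]{Lunardi}, and is also the method of \cite{LP}. The fact behind (c), that differentiation in $t$ does not act on the diagonal terms, is central to \cite{LP}. The closest antecedent of (b) is in \cite{LPstate}, where the linear equation with parameter-independent coefficients is reduced to a decoupled system in order to start the method of continuity. Algebraically, (b) is an instance of the Sherman--Morrison--Woodbury formula. Frozen coefficients and spatial H\"older norms are also used in \cite{Desmettre}, to prove convergence of discrete equilibria to a given continuous one.

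\subsection{Main Contributions} \label{sec:contributions}
What is new here is the combination of (a) and (b), which constructs the solution before any regularity in $t$ is known. It shortens the proof in two places. First, the system for $(u,u_t)$, its equivalence lemma, and its fixed-point argument are replaced by the formula in (b). Second, of the four H\"older estimates for the remainder and its $t$-derivative, only the one for the remainder in $y$ is left, and it is an application of the product rule.

We obtain existence and uniqueness in the same space as in \cite{LP}, under weaker regularity assumptions on $F$; Remark \ref{rem:hyp} compares the hypotheses. The nonlocal Schauder estimate and the stability estimate of \cite{LP} follow as consequences. No result on nonlocal equations is used.

\section{Nonlocal Linear Parabolic PDEs with Frozen Coefficients} \label{sec:linear}
This section sets up the spaces and carries out observation (b).

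\subsection{Preliminaries: Norms and Local Schauder Theory} \label{sec:norms}
Fix $\alpha\in(0,1)$. Let $E:=\R\times\R^d\times\mathbb{S}^d$ with its Euclidean inner product, where $\mathbb{S}^d$ is the space of symmetric matrices. An $E$-valued function $c=(c^0,c^1,c^2)$ defines the operator
\[
c\cdot Jv=c^0v+c^1\cdot v_y+\mathrm{tr}(c^2v_{yy}).
\]
For $\lambda>0$, we call $c$ \emph{$\lambda$-elliptic} if $c^2\ge\lambda I$ everywhere.

For a scalar or vector function $\phi$ of $y$, and possibly of $t$ and $s$, put
\[
|\phi|_0:=\sup|\phi|,\qquad
|\phi|_\alpha:=|\phi|_0+\sup_{y\ne y'}\frac{|\phi(y)-\phi(y')|}{|y-y'|^\alpha},\qquad
\langle\phi\rangle:=\sup_{s\ne s'}\frac{|\phi(s)-\phi(s')|}{|s-s'|^{\alpha/2}}.
\]
The variables not displayed are the same in both terms of each difference, and the supremum runs over them too. We have the product rule
\begin{equation} \label{eq:product}
|\phi\cdot\psi|_\alpha\le|\phi|_0|\psi|_\alpha+|\phi|_\alpha|\psi|_0.
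\end{equation}

Let $0<\tau\le\delta\le1$, and let $D$ be either the interval $[0,\tau]$ or the truncated triangle
\[
D_\tau:=\{(t,s)\in\Delta[0,\delta]:s\le\tau\}.
\]
Note that $D_\delta=\Delta[0,\delta]$. Let $\Ca(D)$ consist of the continuous functions $f$ on $D\times\R^d$ with $|f|_\alpha<\infty$. We work in the Banach space
\[
X(D):=\{u:Ju,\,u_s\in\Ca(D)\},\qquad \|u\|:=|Ju|_\alpha+|u_s|_\alpha .
\]
Derivatives on the boundary are one-sided, and are defined by continuity at a corner where no difference quotient is available. Although $\|\cdot\|$ contains no H\"older seminorm in time, interpolation gives
\begin{equation} \label{eq:interp}
\langle Ju\rangle\le C(d,\alpha)\|u\|.
\end{equation}
Indeed, let $\phi=u(t,s,\cdot)-u(t,s',\cdot)$ and $r=|s-s'|^{1/2}\le1$, so that $|J\phi|_\alpha\le2\|u\|$ and $|\phi|_\alpha\le r^2\|u\|$. The mollification $\phi^r$ of $\phi$ at scale $r$ satisfies $|J\phi-J\phi^r|_0\le r^\alpha|J\phi|_\alpha$. It also satisfies $|J\phi^r|_0\le Cr^{\alpha-2}|\phi|_\alpha$, since the derivatives of a mollifier have mean zero. Hence $|J\phi|_0\le Cr^\alpha\|u\|$.

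The main theorem is stated in the spaces $\Omega^{(\alpha)}_{[0,\delta]}$ and $\Omega^{(2+\alpha)}_{[0,\delta]}$ of \cite{LP}. For any $\delta>0$, they consist of the functions $\omega$ on $\Delta[0,\delta]\times\R^d$, continuous together with $\omega_t$, for which respectively
\[
\|\omega\|^{(\alpha)}_{[0,\delta]}:=\sum_{\phi=\omega,\,\omega_t}\big(|\phi|_\alpha+\langle\phi\rangle\big),\qquad
\|\omega\|^{(2+\alpha)}_{[0,\delta]}:=\sum_{\phi=\omega,\,\omega_t}\big(\|\phi\|+\langle\phi_{yy}\rangle+\langle\phi_s\rangle\big)
\]
is finite. These norms are equivalent to those in \cite{LP}, with constants depending only on $d$. An initial datum $g(t,y)$ is regarded as a function constant in $s$.

The only result that we quote is the Schauder theorem for a scalar, local, linear equation with data H\"older continuous in space. Estimates of this kind go back to Brandt \cite{Brandt}. The statement below is contained in \cite{Lorenzi,KP}, where the data may even be merely measurable in time; see also \cite[Section 5.1]{Lunardi} for a textbook account.

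\begin{theorem}[\textbf{Classical}] \label{thm:schauder}
Let $0<\tau\le1$ and $c,f\in\Ca([0,\tau])$, where $c$ is $\lambda$-elliptic and $|c|_\alpha\le M$. Let $\phi\in C^2(\R^d)$ with $|J\phi|_\alpha<\infty$. Then the problem
\begin{equation} \label{eq:local}
v_s=c\cdot Jv+f,\qquad v(0,\cdot)=\phi
\end{equation}
has exactly one solution $v\in X([0,\tau])$, and $\|v\|\le C(d,\alpha,\lambda,M)\big(|f|_\alpha+|J\phi|_\alpha\big)$.
\end{theorem}

Dependence on the parameter $t$ will be handled by the following standard consequence.

\begin{lemma} \label{lem:limit}
Let $(c_k,f_k,\phi_k)$ and $(c,f,\phi)$ be data as in Theorem \ref{thm:schauder}, with common $\tau$, $\lambda$, $M$ and with $|f_k|_\alpha+|J\phi_k|_\alpha$ bounded. If $(c_k,f_k,\phi_k)\to(c,f,\phi)$ pointwise, then the solutions satisfy $Jv_k\to Jv$ locally uniformly.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:schauder} and \eqref{eq:interp}, the $Jv_k$ are bounded in $\Ca$ and equicontinuous. So every subsequence has a further subsequence that converges locally uniformly to some $J\widetilde{v}\in\Ca$. Dominated convergence in $v_k=\phi_k+\int_0^s(c_k\cdot Jv_k+f_k)$ shows that $\widetilde{v}$ lies in $X([0,\tau])$ and solves \eqref{eq:local}. Thus $\widetilde{v}=v$.
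\end{proof}

\subsection{Well-posedness of the Frozen Equation} \label{sec:frozen}
For $u\in X(D_\tau)$, the values of $J\overline{u}$ are among those of $Ju$, at the same $y$. Hence
\begin{equation} \label{eq:trace}
J\overline{u}\in\Ca([0,\tau]),\qquad |J\overline{u}|_0\le|Ju|_0,\qquad |J\overline{u}|_\alpha\le|Ju|_\alpha .
\end{equation}

\begin{lemma} \label{lem:frozen}
Let $a,b:\R^d\to E$ satisfy $|a|_\alpha+|b|_\alpha\le M$, and let $a$ and $a+b$ be $\lambda$-elliptic. Let $f\in\Ca(D_\tau)$, and let $g=g(t,y)$ satisfy $Jg\in\Ca(D_\tau)$. Then the problem
\begin{equation} \label{eq:frozen}
U_s=a\cdot JU+b\cdot J\overline{U}+f,\qquad U|_{s=0}=g
\end{equation}
has exactly one solution $U\in X(D_\tau)$, and $\|U\|\le C(d,\alpha,\lambda,M)\big(|f|_\alpha+|Jg|_\alpha\big)$.
\end{lemma}
\begin{proof}
(\textbf{Existence}) For each $t\in[0,\delta]$, use Theorem \ref{thm:schauder} to solve
\[
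v_s=a\cdot Jv+f(t,s\wedge t,y),\qquad v(t,0,\cdot)=g(t,\cdot)
\]
for $s\in[0,\tau]$, where $s\wedge t=\min\{s,t\}$. By Lemma \ref{lem:limit}, $Jv$, and hence $v_s$, is continuous in $(t,s,y)$. So $v\in X(D_\tau)$ and $\|v\|\le C(|f|_\alpha+|Jg|_\alpha)$. In view of \eqref{eq:trace}, Theorem \ref{thm:schauder} next gives $h\in X([0,\tau])$ with
\[
h_s=(a+b)\cdot Jh+b\cdot J\overline{v},\qquad h(0,\cdot)=0,\qquad \|h\|\le C\|v\|.
\]
The function $U=v+h$ has $\overline{U}=\overline{v}+h$, and adding the two equations gives \eqref{eq:frozen}.

\noindent(\textbf{Uniqueness}) Let $U$ solve \eqref{eq:frozen} with $f=g=0$. Each $U(t,\cdot,\cdot)$ solves, on its own time interval, the local problem $w_s=a\cdot Jw+b\cdot J\overline{U}$, $w(0,\cdot)=0$. This problem does not involve $t$. If $w$ is its solution on $[0,\tau]$, then $U(t,s,y)=w(s,y)$, and in particular $\overline{U}=w$. Therefore $w_s=(a+b)\cdot Jw$, which forces $w=0$.
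\end{proof}

\section{Nonlocal Fully Nonlinear Parabolic PDEs} \label{sec:nonlinear}
We return to \eqref{eq:main}. Let $g\in\Omega^{(2+\alpha)}_{[0,T]}$, and write $F=F(t,s,y,\zeta)$ with $\zeta=(z,\overline{z})\in E\times E$. We assume that $F$, $F_t$, and $F_\zeta=(F_z,F_{\overline{z}})$ exist and are continuous, and we define
\[
\ell(y)=\big(a(y),b(y)\big):=F_\zeta\big(0,0,y,Jg(0,y),Jg(0,y)\big).
\]
We also assume that there are constants $\lambda>0$ and $K_r$, $r>0$, such that
\begin{enumerate}[label=(\roman*)]
\item \textbf{(Ellipticity)} $a$ and $a+b$ are $\lambda$-elliptic;
\item \textbf{(H\"older continuity)} for each fixed $\zeta$ with $|\zeta|\le r$, each $\mathcal{F}\in\{F,F_t,F_\zeta\}$ satisfies $|\mathcal{F}|_\alpha+\langle\mathcal{F}\rangle\le K_r$ as a function of $(t,s,y)$;
\item \textbf{(Lipschitz continuity)} on $\{|\zeta|\le r\}$, the functions $F$, $F_t$, and $F_\zeta$ are $K_r$-Lipschitz in $\zeta$, and $F_\zeta$ is $K_r$-Lipschitz in $t$.
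\end{enumerate}

\begin{remark}[\textbf{Comparison of hypotheses}] \label{rem:hyp}
Conditions (ii) and (iii) are part of the assumptions of \cite[Theorem 3.1]{LP}, where the constants are independent of $r$ and the same conditions are imposed on $F_{\zeta t}$ and $F_{\zeta z}$.

The two ellipticity inequalities are printed there as pointwise strict inequalities, but they are used as uniform ones. The proof applies a theorem on uniformly parabolic equations to the linearization at $(t,0,y,Jg(t,y),Jg(0,y))$, and (i) is the case $t=0$ of what this requires. The later paper \cite{LPquasi} states ellipticity in uniform form.

The uniform reading is necessary. Take $d=1$, $g=0$, and
\[
u_s=\frac{\arctan u_{yy}(t,s,y)}{1+y^2}+|\sin y|.
\]
This equation meets the regularity conditions of \cite{LP} and both pointwise inequalities. Any solution satisfies $u(\delta,\delta,y+k\pi)\to\delta|\sin y|$ as the integer $k$ tends to infinity. If $u_{yy}$ were bounded, second differences at $k\pi$ would give $2\delta|\sin y|\le|u_{yy}|_0\,y^2$ for all $y$, which is false near $y=0$. So there is no solution in $\Omega^{(2+\alpha)}_{[0,\delta]}$ for any $\delta>0$.
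\end{remark}

We now prove the theorem of Lei and Pun in the following form.

\begin{theorem} \label{thm:main}
Let $g\in\Omega^{(2+\alpha)}_{[0,T]}$ and assume (i)--(iii). There are $\delta_0\in(0,1]$ and $C$, depending only on $d$, $\alpha$, $\lambda$, $(K_r)_{r>0}$, and an upper bound for $\|g\|^{(2+\alpha)}_{[0,T]}$, with the following property. For $0<\delta\le\delta_0\wedge T$, problem \eqref{eq:main} has exactly one solution $u\in\Omega^{(2+\alpha)}_{[0,\delta]}$ on $\Delta[0,\delta]\times\R^d$, and $\|u\|^{(2+\alpha)}_{[0,\delta]}\le C$. This solution is also the only one in $X(\Delta[0,\delta])$.
\end{theorem}

\begin{proof}
Let $0<\tau\le\delta\le1\wedge T$. Constants $C$ depend only on the quantities listed in the theorem, and constants with a subscript $R$ depend also on $R$. None depends on $\delta$ or $\tau$. Write
\[
Zu:=(Ju,J\overline{u}),\qquad \mathcal{F}[u]:=\mathcal{F}(t,s,y,Zu),\qquad
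\mathcal{U}_R:=\{u\in X(D_\tau):u|_{s=0}=g,\ \|u\|\le R\}.
\]
Let $u\in\mathcal{U}_R$. By (ii), (iii), and \eqref{eq:trace}, for $\mathcal{F}\in\{F,F_t,F_\zeta\}$ we have
\begin{equation} \label{eq:compose}
\mathcal{F}[u]\in\Ca(D_\tau),\qquad |\mathcal{F}[u]|_\alpha\le C_R ,
\end{equation}
and likewise $|\ell|_\alpha\le C$. By \eqref{eq:interp},
\[
|Ju(t,s,y)-Jg(0,y)|\le\langle Ju\rangle s^{\alpha/2}+|Jg_t|_0\,t\le C_R\delta^{\alpha/2}.
\]
Hence, if $(t,s)\in D_\tau$ and $z$, $\overline{z}$ are convex combinations of values of $Ju(\cdot,\cdot,y)$, then (ii) and (iii) give
\begin{equation} \label{eq:close}
|F_\zeta(t,s,y,z,\overline{z})-\ell(y)|\le C_R\delta^{\alpha/2}.
\end{equation}

Let $\Lambda u\in X(D_\tau)$ be the solution of \eqref{eq:frozen} with $f=F[u]-\ell\cdot Zu$. By Lemma \ref{lem:frozen}, $\Lambda u$ is well defined, and $\Lambda u=u$ if and only if $u$ solves \eqref{eq:main} on $D_\tau\times\R^d$.

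\medskip
\noindent(\textbf{The contraction estimate}) Let $u\in\mathcal{U}_R$ and $\widehat{u}\in\mathcal{U}_{R'}$ with $R'\ge R$. Suppose that $e:=\widehat{u}-u$ vanishes for $s\le\sigma$, where $0\le\sigma<\tau$; this always holds with $\sigma=0$. The difference $\Lambda\widehat{u}-\Lambda u$ solves \eqref{eq:frozen} with zero initial value and with
\[
f=m\cdot Ze,\qquad m:=\int_0^1F_\zeta[u+\theta e]\,d\theta-\ell .
\]
By \eqref{eq:compose}, $|m|_\alpha\le C_{R'}$. By \eqref{eq:close} and (iii), $|m|_0\le C_R\delta^{\alpha/2}+C_{R'}|Ze|_0$. Since $|Ze|_\alpha\le2\|e\|\le4R'$, the product rule \eqref{eq:product} gives
\[
|m\cdot Ze|_\alpha\le C_R\delta^{\alpha/2}\|e\|+C_{R'}|Ze|_0 .
\]
Since $e$ vanishes for $s\le\sigma$, \eqref{eq:trace} and \eqref{eq:interp} give $|Ze|_0\le2|Je|_0\le C(\tau-\sigma)^{\alpha/2}\|e\|$. By Lemma \ref{lem:frozen}, there are therefore constants $\kappa_R$, $R>0$, such that
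\begin{equation} \label{eq:key}
\|\Lambda\widehat{u}-\Lambda u\|\le\Big(\kappa_R\,\delta^{\alpha/2}+\kappa_{R'}(\tau-\sigma)^{\alpha/2}\Big)\|\widehat{u}-u\| .
\end{equation}

\medskip
\noindent(\textbf{Existence}) Take $\tau=\delta$. By \eqref{eq:compose} and Lemma \ref{lem:frozen}, we can fix $R$, independent of $\delta$, with $\|g\|+\|\Lambda g\|\le R/2$. Choose $\delta_0\in(0,1]$ so that, for $\delta\le\delta_0$, we have $\kappa_R\delta^{\alpha/2}\le1/4$ and the right side of \eqref{eq:close} is at most $\lambda/2$. By \eqref{eq:key} with $\sigma=0$ and $R'=R$, the map $\Lambda$ is a $\frac12$-contraction on the closed set $\mathcal{U}_R$, which contains $g$. It maps $\mathcal{U}_R$ into itself, because
\[
\|\Lambda u\|\le\|\Lambda g\|+\tfrac12\big(R+\|g\|\big)\le R .
\]
Its fixed point, denoted by $u$ from now on, solves \eqref{eq:main} on $\Delta[0,\delta]\times\R^d$.

\medskip
\noindent(\textbf{Uniqueness}) Let $\widehat{u}\in X(\Delta[0,\delta])$ be any solution, and put $R'=\max\{R,\|\widehat{u}\|\}$. Let $\sigma$ be the largest number in $[0,\delta]$ such that $\widehat{u}=u$ for $s\le\sigma$. If $\sigma<\delta$, choose $\tau\in(\sigma,\delta]$ with $\kappa_{R'}(\tau-\sigma)^{\alpha/2}\le1/4$. The restrictions of $u$ and $\widehat{u}$ to $D_\tau$ are fixed points of $\Lambda$, so they coincide by \eqref{eq:key}. This is impossible by the choice of $\sigma$, and thus $\widehat{u}=u$.

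This covers every solution $\widehat{u}\in\Omega^{(2+\alpha)}_{[0,\delta]}$. Indeed, $\widehat{u}$ is continuous and $|J\widehat{u}|_\alpha<\infty$, so $J\widehat{u}$ is continuous by the Arzel\`a--Ascoli theorem. Then $\widehat{u}_s$ is continuous by the equation, and $\widehat{u}\in X(\Delta[0,\delta])$.

\medskip
\noindent(\textbf{Differentiability in $t$}) Fix $t\in[0,\delta]$, and let $t'\in[0,\delta]$ with $t'\ne t$. The equations for $u(t,\cdot,\cdot)$ and $u(t',\cdot,\cdot)$ contain the same diagonal term. Hence, for $s\le t\wedge t'$, the quotient $\big(u(t',s,y)-u(t,s,y)\big)/(t'-t)$ solves the local problem \eqref{eq:local} with
\begin{gather*}
(c,f)=\int_0^1(F_z,F_t)\big((1-\theta)t+\theta t',\,s,\,y,\,(1-\theta)Ju(t,s,y)+\theta Ju(t',s,y),\,J\overline{u}(s,y)\big)\,d\theta,\\
\phi=\big(g(t',\cdot)-g(t,\cdot)\big)/(t'-t).
\end{gather*}
Here $c$ is $\frac{\lambda}{2}$-elliptic by \eqref{eq:close}, $|c|_\alpha+|f|_\alpha\le C$ by (ii) and (iii), and $|J\phi|_\alpha\le|Jg_t|_\alpha$. Extend $c$ and $f$ to $s\in[0,\delta]$ by keeping them constant in $s$ beyond $t\wedge t'$. By Theorem \ref{thm:schauder}, the solution for the extended data agrees with the quotient for $s\le t\wedge t'$.

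As $t'\to t$, the extended data converge pointwise to
\[
\big(F_z[u](t,s\wedge t,y),\ F_t[u](t,s\wedge t,y),\ g_t(t,y)\big).
\]
These data obey the same bounds and are continuous in $t$. Lemma \ref{lem:limit} shows first that $u_t$ exists, that $(Ju)_t=Ju_t$, and that
\begin{equation} \label{eq:ut}
(u_t)_s=F_z[u]\cdot Ju_t+F_t[u],\qquad u_t|_{s=0}=g_t .
\end{equation}
Applied again, it shows that $Ju_t$ is continuous in $(t,s,y)$. Theorem \ref{thm:schauder} gives $\|u_t\|\le C$.

\medskip
\noindent(\textbf{H\"older continuity in $s$}) By \eqref{eq:interp}, $\langle Ju\rangle+\langle Ju_t\rangle\le C$. For $s<s'$, going from $(s,s)$ to $(s',s')$ through $(s',s)$ gives
\[
|J\overline{u}(s',y)-J\overline{u}(s,y)|\le|Ju_t|_0\,(s'-s)+\langle Ju\rangle(s'-s)^{\alpha/2}.
\]
So $\langle Zu\rangle\le C$, and then $\langle\mathcal{F}[u]\rangle\le C$ for $\mathcal{F}\in\{F,F_t,F_\zeta\}$ by (ii) and (iii). The equations $u_s=F[u]$ and \eqref{eq:ut} now give $\langle u_s\rangle+\langle(u_t)_s\rangle\le C$. Every term of $\|u\|^{(2+\alpha)}_{[0,\delta]}$ has been bounded, and the proof is complete.
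\end{proof}

Since (ii) and (iii) are local in $\zeta$, they allow linear $F$. We thus recover the nonlocal Schauder estimate \cite[Corollary 2.1]{LP}.

\begin{corollary} \label{cor:linear}
Let $c=(c',c'')$ take values in $E\times E$ and belong to $\Omega^{(\alpha)}_{[0,\delta]}$, with norm at most $M$. Suppose that $c'$ and $c'+c''$ are $\lambda$-elliptic at $t=s=0$, and that $\delta$ is small enough in terms of $d$, $\alpha$, $\lambda$, and $M$. Then, for $f\in\Omega^{(\alpha)}_{[0,\delta]}$ and $g\in\Omega^{(2+\alpha)}_{[0,\delta]}$, the problem
\[
u_s=c'\cdot Ju+c''\cdot J\overline{u}+f,\qquad u|_{s=0}=g
\]
has exactly one solution in $\Omega^{(2+\alpha)}_{[0,\delta]}$, and
\[
\|u\|^{(2+\alpha)}_{[0,\delta]}\le C(d,\alpha,\lambda,M)\Big(\|f\|^{(\alpha)}_{[0,\delta]}+\|g\|^{(2+\alpha)}_{[0,\delta]}\Big).
\]
\end{corollary}
\begin{proof}
If the sum in parentheses is at most $1$, Theorem \ref{thm:main} with $F=c\cdot\zeta+f$ and $T=\delta$ gives a unique solution, of norm at most $C$. The general case and the estimate follow by homogeneity.
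\end{proof}

\begin{remark}[\textbf{Stability}]
The estimate of \cite[Remark 3.2]{LP} follows as well. Let $u$ and $\widehat{u}$ be the solutions for $(F,g)$ and $(\widehat{F},\widehat{g})$, which satisfy the hypotheses of Theorem \ref{thm:main} with common constants. For this remark only, assume as in \cite{LP} that $\widehat{F}_{\zeta t}$ and $\widehat{F}_{\zeta z}$ are continuous, satisfy (ii), and are $K_r$-Lipschitz in $\zeta$ on $\{|\zeta|\le r\}$. Then, for small $\delta$,
\[
\|u-\widehat{u}\|^{(2+\alpha)}_{[0,\delta]}\le C\Big(\|F[u]-\widehat{F}[u]\|^{(\alpha)}_{[0,\delta]}+\|g-\widehat{g}\|^{(2+\alpha)}_{[0,\delta]}\Big).
\]
Indeed, $e=u-\widehat{u}$ solves $e_s=c\cdot Ze+f$, where $c=\int_0^1\widehat{F}_\zeta[\widehat{u}+\theta e]\,d\theta$ and $f=F[u]-\widehat{F}[u]$. The chain rule and the bounds in the last step of the proof of Theorem \ref{thm:main} show that $c,f\in\Omega^{(\alpha)}_{[0,\delta]}$ and $\|c\|^{(\alpha)}_{[0,\delta]}\le C$. At $t=s=0$, the coefficient $c$ differs from the frozen coefficient of $(\widehat{F},\widehat{g})$ by at most $C\|g-\widehat{g}\|^{(2+\alpha)}_{[0,\delta]}$. If this quantity is at most $\lambda/4$, then Corollary \ref{cor:linear} applies with $\lambda/2$. Otherwise the estimate holds because its left side is bounded by Theorem \ref{thm:main}.
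\end{remark}

\section{Conclusions} \label{sec:conclusion}
In a norm that measures H\"older regularity in space only, the diagonal Hessian in \eqref{eq:main} costs one additional local linear equation. The two ellipticity conditions of Lei and Pun correspond to the two equations in Lemma \ref{lem:frozen}. The single estimate \eqref{eq:key} then gives existence and uniqueness. The derivative $u_t$ plays no part in the construction of the solution, and is obtained afterwards from the local equation \eqref{eq:ut}.

\end{document}
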